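# A short proof of Shelah's theorem on the Arrow property

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

Suppose that each voter selects one alternative from every $k$-element subset of a finite set $X$, and that the selections are aggregated one subset at a time. Arrow's theorem [Ar50] concerns voters who select according to a linear order. Kalai asked whether its conclusion survives when this family of choice functions is replaced by any nonempty proper family invariant under the permutations of $X$. Shelah [Sh05] proved that it does for $7\le k\le |X|-7$. Polyakov and Shamolin [Po13], [PS14] developed his method of conservative clones into a complete classification, which gives the conclusion whenever $3\le k<|X|$ and $|X|\ge5$. See [Po18] for the clone theory of this approach.

We give a short proof in the larger range. We fix one minimal partial choice function that has no extension in the family. It yields a single constraint on aggregation rules, Claim 2.3, and this constraint handles binary, majority, minority and near-projection rules alike. We need no separation of simple from non-simple rules, no cases according to the size of the intersection of two $k$-sets, and no classification of clones or of their invariant relations. The only theorem quoted is that, for $m\ge5$, every nontrivial normal subgroup of $\mathrm{Sym}(m)$ contains $\mathrm{Alt}(m)$.

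The definition in §1 of [Sh05] (arXiv version) asks only that a rule respect unanimity. The proof there (see its §5) also assumes that the rule is conservative, that is, always returns one of the votes. We prove the theorem under both readings. We have not found the non-conservative statement proved in the literature.

Several ingredients come from earlier work.

- From [Sh05] we take the use of all rules and their conjugates, the reduction to least arity, the extremal use of $f(x,g(x,y))$, and the idea of building a ternary rule from binary ones.
- Minimal non-extendable partial functions are a standard tool of Nehring–Puppe [NP10] and Dokow–Holzman [DH10].
- The first case of Claim 2.3 is close to Lemmas 1 and 4 of [Po18]. The second case adapts the Baker–Pixley interpolation argument [BP75].
- The division into cases in §4 is the usual one for operations of least arity, going back to Świerczkowski [Sw60].

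**Notation.**

1. $X$ is a finite set, and $U,W,Y,Z$ are members of $\binom Xk$.
2. $a,b,d,e,x,y,z$ are alternatives, and $c$ is a choice function.
3. $f,g,h,p$ are averaging functions (Definition 1.2). An identity written without a subscript $Y$ is asserted for every $Y$ and all arguments in $Y$.

## Annotated content

§1 Framework. [Definitions and the main theorem.]

**Part A: The main argument.**

§2 A minimal obstruction. [We choose it and derive the key claim.]

§3 The case $r=2$. [Binary rules split into blocks, and there is only one block.]

§4 The case $r\ge3$. [We count the voters who can prevail alone. This finishes the conservative case.]

**Part B: The non-conservative case.**

§5 Unanimity suffices. [For $k\ge5$, binary rules are automatically conservative.]

§6 The bounds. [Examples, not used in the proof.]

## §1 Framework

**1.1 Context.** We assume $3\le k<|X|$ and $|X|\ge5$. A *choice function* on $S\subseteq\binom Xk$ is a function $c$ with domain $S$ and $c(Y)\in Y$ for all $Y\in S$. The group $\mathrm{Sym}(X)$ acts on the choice functions on $\binom Xk$ by $(\pi c)(\pi Y)=\pi(c(Y))$.

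Let $\mathfrak C$ be a nonempty family of choice functions on $\binom Xk$ that is *symmetric*, i.e. invariant under this action. It is *full* if it contains all choice functions on $\binom Xk$.

**1.2 Definition.** 1) An $r$-place *averaging function* for $\mathfrak C$ is a system $f$ of maps $f_Y:Y^r\to Y$, one for each $Y\in\binom Xk$, such that:

- (a) $f(x,\dots,x)=x$;
- (b) for $c_1,\dots,c_r\in\mathfrak C$, the function $f(c_1,\dots,c_r):Y\mapsto f_Y(c_1(Y),\dots,c_r(Y))$ belongs to $\mathfrak C$.

2) $f$ is *conservative* if always $f(x_1,\dots,x_r)\in\{x_1,\dots,x_r\}$.

3) $f$ is a *monarchy* if for some $i$, its *monarch*, the identity $f(x_1,\dots,x_r)=x_i$ holds.

**1.3 Main Theorem.** *Suppose that $\mathfrak C$ has an averaging function $f$ that is not a monarchy, and that*

- *(A) $f$ is conservative, or*
- *(B) $k\ge5$.*

*Then $\mathfrak C$ is full.*

Either reading of Shelah's main theorem is contained in case (B).

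**1.4 Hypothesis (through §5).** $\mathfrak C$ is not full. In case (A), $\mathcal F$ is the set of all conservative averaging functions for $\mathfrak C$. In case (B), it is the set of all averaging functions for $\mathfrak C$.

We have to show that $\mathcal F$ consists of monarchies.

**1.5 Fact.** 1) $\mathcal F$ contains the monarchies and is closed under composition, hence under permuting and identifying variables. It is also closed under *conjugation* $f\mapsto f^\pi$ by $\pi\in\mathrm{Sym}(X)$, where
$$f^\pi_{\pi Y}(\pi x_1,\dots,\pi x_r)=\pi\bigl(f_Y(x_1,\dots,x_r)\bigr).$$

2) For each $m\le k$, $\mathrm{Sym}(X)$ is transitive on the tuples $(Y,a_1,\dots,a_m)$ with $a_1,\dots,a_m\in Y$ distinct.

3) For $a\in Y$, exactly $|\mathfrak C|/k$ members of $\mathfrak C$ take the value $a$ at $Y$.

*Proof.* Immediate from the definitions and the symmetry of $\mathfrak C$. ∎

# Part A: The main argument

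## §2 A minimal obstruction

**2.1 Choice.** Choose $S\subseteq\binom Xk$, minimal under inclusion, such that some choice function $u$ on $S$ has no extension in $\mathfrak C$, and fix such a $u$. By minimality:

$(\boxtimes)$ every choice function on a proper subset of $S$ extends to a member of $\mathfrak C$.

For $Y\in S$, fix $c_Y\in\mathfrak C$ agreeing with $u$ on $S\setminus\{Y\}$. Necessarily $c_Y(Y)\ne u(Y)$.

**2.2 Claim.** *1) $|S|\ge2$. Moreover, if a $\mathrm{Sym}(X)$-invariant equivalence relation on $\binom Xk$ has a class containing $S$, then it has only one class.*

*2) If $S=\{Y,Z\}$, then for some $b\in Z$ the set*
$$N(b)=\{c(Y):c\in\mathfrak C,\ c(Z)=b\}$$
*satisfies $1<|N(b)|<k$.*

*Proof.* 1) If the members of $S$ were pairwise disjoint, then permuting each of them separately would carry any $c\in\mathfrak C$ to an extension of $u$. So there are $Y\neq Z$ in $S$ that intersect, and then $Z$ meets both $Y$ and $X\setminus Y$.

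The stabilizer of the class containing $S$ includes every transposition inside $Y$, inside $X\setminus Y$, or inside $Z$. These transpositions generate $\mathrm{Sym}(X)$, so the class is all of $\binom Xk$.

2) Suppose that each $N(b)$ is a singleton or $Y$. For $U\in\binom Xk$, let $P_U$ be the partition of $\mathfrak C$ according to the value at $U$. By 1.5(3), it has $k$ parts of equal size.

Since $N(u(Z))$ omits $u(Y)$, it is a singleton $\{a\}$. So the part $\{c:c(Z)=u(Z)\}$ is contained in the part $\{c:c(Y)=a\}$, and hence equals it. Therefore every other $N(b)$ omits $a$ and is a singleton too. Thus $P_Z$ refines $P_Y$, and so $P_Z=P_Y$.

By part (1), $P_U$ does not depend on $U$. Two members of $\mathfrak C$ that agree at one set therefore agree everywhere, so $|\mathfrak C|=k<|X|$. Hence the action of $\mathrm{Sym}(X)$ on $\mathfrak C$ has a nontrivial kernel, which contains $\mathrm{Alt}(X)$ because $|X|\ge5$. But a 3-cycle inside $Y$ that moves $c(Y)$ does not fix $c$, a contradiction. ∎

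**2.3 Key Claim.** *Let $g\in\mathcal F$ be $r$-place, $r\ge3$, and assume*

$(\circledast)$ *$g(x_1,\dots,x_r)=x_1$ whenever $x_1\in\{x_2,x_3\}$.*

*Then $g(x_1,\dots,x_r)=x_1$ whenever $x_2\ne x_3$.*

*Proof.* Suppose $g_Y(a_1,\dots,a_r)=e\ne a_1$ with $a_2\ne a_3$. Exchanging the second and third variables if necessary, we may assume $e\ne a_2$. Also $a_1\neq a_2$ by $(\circledast)$, so $a_1,a_2,e$ are distinct. Conjugation preserves $(\circledast)$, so by 1.5(2) we may place $(Y,a_1,a_2,e)$ wherever we like.

In each case below we choose $c_1,\dots,c_r\in\mathfrak C$ with $c_i(Y)=a_i$, subject to further conditions on the first two or three. The remaining $c_i$ exist by 1.5(3). The function $c=g(c_1,\dots,c_r)\in\mathfrak C$ then satisfies $c(Y)=e$.

*Case 1: $|S|=2$.* Arrange that $S=\{Y,Z\}$, that $a_1,a_2\in N(b)$ and that $e\notin N(b)$, with $b$ as in 2.2(2). Choose $c_1,c_2$ with $c_1(Z)=c_2(Z)=b$. By $(\circledast)$ we get $c(Z)=b$, so $e\in N(b)$, a contradiction.

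*Case 2: $|S|\ge3$.* Arrange that $Y\in S$, $a_1=c_Y(Y)$ and $e=u(Y)$. Let $Z,W$ be two further members of $S$, and put $c_1=c_Y$. By $(\boxtimes)$ we can choose $c_2$ to agree with $u$ on $S\setminus\{Y,Z\}$, and $c_3$ to agree with $u$ on $S\setminus\{Y,W\}$.

For every $U\in S\setminus\{Y\}$ we now have $u(U)=c_1(U)\in\{c_2(U),c_3(U)\}$, so $c(U)=u(U)$ by $(\circledast)$. Also $c(Y)=e=u(Y)$. Thus $c$ extends $u$, a contradiction. ∎

## §3 The case $r=2$

**3.1 Hypothesis (for §§3 and 4).** Every two-place member of $\mathcal F$ is conservative.

In case (A) this holds by definition. In case (B) it is Claim 5.1, whose proof uses only §§1 and 2.

**3.2 Claim.** *Every two-place member of $\mathcal F$ is a monarchy.*

*Proof.* Let $T$ be the set of triples $(Y,a,b)$ with $a,b\in Y$ distinct. For two-place $f\in\mathcal F$, put
$$E(f)=\{(Y,a,b)\in T:f_Y(a,b)=b\}.$$
We must show that $E(f)$ is always $\emptyset$ or $T$. By 3.1,

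$(*)_1$ $E\bigl(f(x,g(x,y))\bigr)=E(f)\cap E(g)$.

Call the minimal nonempty sets of the form $E(f)$ *blocks*. Blocks exist, since $T=E(f)$ for $f(x,y)=y$. They are permuted by $\mathrm{Sym}(X)$, so they cover $T$. By $(*)_1$, each $E(f)$ contains every block it meets. So the blocks partition $T$, and two triples lie in the same block exactly when no $E(f)$ separates them.

Write $\equiv$ for this equivalence relation. It is preserved by $\mathrm{Sym}(X)$. It is also preserved by the reversal $(Y,a,b)\mapsto(Y,b,a)$, because $(Y,b,a)\in E(f)$ if and only if $(Y,a,b)\notin E(f(y,x))$.

$(*)_2$ For distinct $a,b,e\in Y$, either $(Y,a,b)\equiv(Y,a,e)$ or $(Y,a,b)\equiv(Y,e,b)$.

[Why? Suppose not. Take $f,g,h\in\mathcal F$ such that $E(f),E(g),E(h)$ are the blocks of $(Y,a,e)$, $(Y,e,b)$, $(Y,a,b)$ respectively. Then $E(h)$ is disjoint from $E(f)$ and from $E(g)$. Put
$$p(x,y,z)=h\bigl(x,\,g(f(x,z),y)\bigr).$$
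By $(*)_1$, $p(x,y,x)=h(x,g(x,y))=x$. Next, $p(x,x,z)=x$. This is clear where $f(x,z)=x$. Elsewhere we have $h(x,z)=x$, and the second argument of $h$ is $x$ or $z$. So $p$ satisfies $(\circledast)$. But $p_Y(a,b,e)=h_Y(a,g_Y(e,b))=b$, contrary to 2.3.]

By symmetry and reversal, either alternative in $(*)_2$ implies both, for all $Y$ and all distinct $a,b,e\in Y$. In particular
$$(Y,a,b)\equiv(Y,a,e)\equiv(Y,b,e)\equiv(Y,b,a).$$
It follows that all triples with the same first entry are equivalent. We may therefore regard $\equiv$ as an invariant equivalence relation on $\binom Xk$.

Suppose that $Y,Z\in S$ are inequivalent, and take $f$ with $E(f)$ the block of $Y$. Then $f_Y(x,y)=y$ and $f_Z(x,y)=x$. So $f(c_Y,c_Z)$ agrees with $u$ at $Y$ and at $Z$, and by 1.2(a) it agrees with $u$ on the rest of $S$. This is impossible. Hence $S$ lies in one class, and by 2.2(1) the only block is $T$. ∎

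## §4 The case $r\ge3$

**4.1 Claim.** *Every member of $\mathcal F$ is a monarchy.*

*Proof.* Let $f$ be a counterexample with the least number $r$ of places. By 1.2(a) and 3.2, $r\ge3$. Call voter $i$ *strong* if the identity
$$f(y,\dots,y,x,y,\dots,y)=x\qquad(x\text{ in place }i)$$
holds. If $i$ is not strong, then by 3.2 the left side is identically $y$.

Identifying two variables $x_i,x_j$ turns $f$ into a monarchy. A voter $\ell\notin\{i,j\}$ is its monarch exactly when $\ell$ is strong. Hence:

$(*)$ At most one voter outside $\{i,j\}$ is strong. On the tuples with $x_i=x_j$, the function $f$ follows that voter if there is one, and returns $x_i$ otherwise.

*Case 1: no voter is strong.* By $(*)$, both $f$ and $f(x_2,x_1,x_3,\dots,x_r)$ satisfy $(\circledast)$. By 2.3, when $x_1,x_2,x_3$ are distinct, $f(x_1,\dots,x_r)$ equals both $x_1$ and $x_2$. As $k\ge3$, this is a contradiction.

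*Case 2: exactly one voter is strong*, say voter 1. By $(*)$, $f$ returns $x_1$ on every tuple with a repetition. By 2.3 it also returns $x_1$ on all other tuples. So $f$ is a monarchy, a contradiction.

*Case 3: at least two voters are strong.* By $(*)$, $r=3$. Say voters 1 and 3 are strong, so that $f(x,y,y)=x=f(y,y,x)$. For any conjugate $f'$ of $f$, including $f$ itself, put
$$g(x,y,z)=f'\bigl(y,f(y,x,z),z\bigr).$$
Then $g(x,x,z)=f'(x,z,z)=x$ and $g(x,y,x)=f'(y,y,x)=x$, so $g$ satisfies $(\circledast)$.

If voter 2 is not strong for $f$, then $g(x,y,y)=f'(y,y,y)=y$. So $g$ is a three-place member of $\mathcal F$ with no strong voter, which Case 1 has excluded.

Thus all three voters are strong for $f$, and we are free to renumber them. We may therefore assume that $d=f_Y(b,a,e)\ne a$ for some distinct $a,b,e\in Y$. Claim 2.3 gives $g_Y(a,b,e)=a$, that is,
$$f'_Y(b,d,e)=a\quad\text{for every conjugate }f'\text{ of }f.$$
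Since $f_Y(b,b,e)=e$ and $f_Y(b,e,e)=b$, it follows that $d\notin\{a,b,e\}$. In case (A) this is already a contradiction. In case (B), pick a fifth element $a'\in Y$ and let $f'$ be the conjugate of $f$ by the transposition $(a\,a')$. Then $f_Y(b,d,e)=a$ gives $f'_Y(b,d,e)=a'$, again a contradiction. ∎

This proves Theorem 1.3 in case (A). For case (B), only Hypothesis 3.1 remains to be checked.

# Part B: The non-conservative case

## §5 Unanimity suffices

**5.1 Claim.** *In case (B), every two-place member of $\mathcal F$ is conservative.*

*Proof.* Let $\mathcal F_2$ be the finite set of two-place members of $\mathcal F$, and suppose the claim fails. By conjugation:

$(*)_1$ For every $Y$ and all distinct $a,b,e\in Y$, some $h\in\mathcal F_2$ has $h_Y(a,b)=e$.

$(*)_2$ If $Y\in S$ and $w$ is a choice function on $S\setminus\{Y\}$, then $\{c(Y):w\subseteq c\in\mathfrak C\}$ is a singleton or $Y$.

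[Why? This set is nonempty by $(\boxtimes)$, and it is closed under every $h_Y$, $h\in\mathcal F_2$, by 1.2. Now use $(*)_1$.]

By $(*)_2$ and 2.2, $|S|\ge3$. For $Y\in S$ write $u_Y=u(Y)$ and $v_Y=c_Y(Y)$. For distinct $Y,Z\in S$ let
$$R=\{(c(Y),c(Z)):c\in\mathfrak C\text{ agrees with }u\text{ on }S\setminus\{Y,Z\}\}.$$
This relation is closed under $(h_Y,h_Z)$ for every $h\in\mathcal F_2$. It contains $(u_Y,v_Z)$ and $(v_Y,u_Z)$, but not $(u_Y,u_Z)$.

By $(*)_2$, each row $\{y:(x,y)\in R\}$ and each column $\{x:(x,y)\in R\}$ has $1$ or $k$ elements. In particular, the row of $u_Y$ is $\{v_Z\}$ and the column of $u_Z$ is $\{v_Y\}$.

$(*)_3$ $R$ is the graph of a bijection $\varphi_{YZ}:Y\to Z$.

[Why? For $h\in\mathcal F_2$, the pair
$$(x,y)=\bigl(h_Y(u_Y,v_Y),\,h_Z(v_Z,u_Z)\bigr)$$
lies in $R$, so $x=u_Y$ implies $y=v_Z$. By conjugation, each of these two conditions holds for the same number of $h\in\mathcal F_2$. Hence they are equivalent.

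Using $(*)_1$, choose $h$ with $x\notin\{u_Y,v_Y\}$. Then $y\ne v_Z$, so the column of $y$ omits $u_Y$ and must be $\{x\}$. It is disjoint from the column of $u_Z$, so no row is all of $Z$. Thus every row is a singleton. Since every column is nonempty and $|Y|=|Z|$, the assertion follows.]

Take distinct $Y,Z,W\in S$ and put $\sigma=\varphi_{WY}\circ\varphi_{ZW}\circ\varphi_{YZ}$. The closure property of the relations $R$ shows that $\sigma$ is an automorphism of the structure $(Y;\,h_Y:h\in\mathcal F_2)$. It is not the identity, since the three maps act by
$$u_Y\mapsto v_Z\mapsto u_W\mapsto v_Y.$$

Because $\mathcal F_2$ is closed under conjugation, the automorphism group of this structure is normal in $\mathrm{Sym}(Y)$. As $k\ge5$, it contains $\mathrm{Alt}(Y)$. But if $h_Y(a,b)=e$ as in $(*)_1$, then a 3-cycle fixing $a,b$ and moving $e$ is not an automorphism. This is a contradiction. ∎

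The proof of Theorem 1.3 is complete.

## §6 The bounds

**6.1 Remark.** The assumption $|X|\ge5$ is needed, as is known from [Po13], [PS14]. For $|X|=4$ and $k=3$, let $\mathfrak C$ consist of the three functions $X\setminus\{x\}\mapsto\sigma(x)$, where $\sigma$ is an involution of $X$ without fixed points. Evaluation at any $Y$ is a bijection $\mathfrak C\to Y$. So every conservative operation on the set $\mathfrak C$ induces a conservative averaging function.

**6.2 Remark.** Case (B) fails for $k=3$ and for $k=4$. Both families below are symmetric. Neither is full, since changing one value of a member destroys membership.

1) Let $k=3$ and $|X|=5$. Let $c\in\mathfrak C$ if, for all $x\neq y$, the alternatives $x$ and $y$ are chosen equally often modulo 3 from the triples containing both. One member is obtained by viewing $X$ as a regular pentagon and choosing the apex of each (isosceles) triangle. Identifying each $Y$ with $\mathbb F_3$, we see that $f_Y(a,b)=-a-b$ is an averaging function.

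2) Let $k=4$ and $X=\mathbb F_7$. Let $c\in\mathfrak C$ if, for every pair $P\subseteq X$, the number of $Y\supseteq P$ with $c(Y)\in P$ is odd. The group $\{x\mapsto ax+b:a\in\{1,2,4\},\ b\in\mathbb F_7\}$ is transitive on pairs. The stabilizer of each 4-set has order 1 or 3, so it fixes a point of that set. Hence some choice function $c$ is invariant under the group. For this $c$ each count equals $35\cdot3/21=5$, so $c\in\mathfrak C$. Identify each $Y$ with $\mathbb F_2^2$. The indicator function of a pair in $Y$ is then affine, so $f_Y(a,b,e)=a+b+e$ is an averaging function.
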